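# Lowness for Schnorr randomness with two oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kjos-Hanssen, Nies and Stephan proved that Low(CR,SR) and Low(SR) both equal the class of computably traceable sets. We extend this theorem from the empty base oracle to a base oracle $B$, and determine exactly when the extension holds. It holds for every c.e. $B$ and for almost every $B$, and it fails for every $B\ge_T\emptyset''$. The answer involves the class High(CR,MLR). We show that this class contains oracles not of PA degree, answering a question left open by Greenberg, Miller and Nies. We also extend Nies's theorem on lowness for computable randomness to every base oracle outside this class.

## 1. Background and results

Write $\mathsf{MLR}^B\subseteq\mathsf{CR}^B\subseteq\mathsf{SR}^B$ for the Martin-Löf, computably and Schnorr random reals relative to $B$.

A *trace* for a function $f$ is a sequence of sets $T_n$ with $f(n)\in T_n$ and $|T_n|\le2^n$. We use three properties of a pair of oracles.

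- $A$ is *c.e. traceable by $B$* if every $f\le_TA$ has a uniformly $B$-c.e. trace.
- $A$ is *computably traceable by $B$* if every $f\le_TA$ has a trace given by a $B$-computable sequence of canonical indices.
- $A$ is *$B$-dominated* if every $f\le_TA$ is majorized by a $B$-computable function.

The second property implies the other two. For $B=\emptyset$ they are the usual c.e. traceability, computable traceability and hyperimmune-freeness. The choice of the bound $2^n$ is immaterial [TZ].

### Previous results

Building on [TZ], Kjos-Hanssen, Nies and Stephan [KNS] proved that $\mathsf{MLR}\subseteq\mathsf{SR}^A$ iff $A$ is c.e. traceable. The other part of their main theorem is the case $B=\emptyset$ of

$$
\mathsf{CR}^B\subseteq\mathsf{SR}^A\iff \mathsf{SR}^B\subseteq\mathsf{SR}^A\iff A\text{ is computably traceable by }B.\tag{$*$}
$$

Two later results strengthen the unrelativized theorem by changing the randomness notion. Bienvenu and Miller [BM] replaced $\mathsf{MLR}$ by weak 2-randomness. Kjos-Hanssen [K], using the separation of Liu and Meng [LM], replaced $\mathsf{CR}$ by Kolmogorov–Loveland randomness. Our results neither use nor imply these two.

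With two oracles, the second equivalence in $(*)$ and its Martin-Löf analogue follow by known methods; see [BM, BMN, Mi]. The first equivalence is the difficult one. Relativizing [KNS] gives it only when $B\le_TA$, and its general status turns out to depend on

$$\mathrm{High}(\mathsf{CR},\mathsf{MLR})=\{B:\mathsf{CR}^B\subseteq\mathsf{MLR}\}.$$

Franklin, Stephan and Yu [FSY] showed that this class contains all PA degrees, that it is null, and that each of its members computes a Martin-Löf random. Greenberg, Miller and Nies [GMN] showed that one consequence of membership, the strong continuous covering property, does not imply PA degree. They left open whether membership itself does. I know of no later solution.

### New results

**Theorem A.** For an oracle $B$, the following are equivalent.

1. The equivalences $(*)$ hold for every $A$.
2. Either $\mathsf{CR}^B\not\subseteq\mathsf{MLR}$, or both $B\ge_T\emptyset'$ and $\mathsf{CR}^B\not\subseteq\mathsf{MLR}^{\emptyset'}$.
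3. There is a c.e. set $C\le_TB$ with $\mathsf{CR}^B\not\subseteq\mathsf{MLR}^C$.

Since $\mathsf{CR}^B\not\subseteq\mathsf{MLR}^B$ for all $B$, every c.e. set satisfies these conditions. The theorem of [KNS] is the instance $B=\emptyset$. By [FSY], the conditions also hold for almost every $B$, and for every $B$ that computes no Martin-Löf random.

The conditions are not monotone in $B$. They hold at $\emptyset$, fail at each low PA degree, hold again at $\emptyset'$, and fail at every $B\ge_T\emptyset''$.

**Theorem B.** For an oracle $A$, the equivalences $(*)$ hold for every $B$ iff $A$ is hyperimmune-free.

**Theorem C.** For every $Z$ there is an oracle $B$, not of PA degree, with $\mathsf{CR}^B\subseteq\mathsf{MLR}^Z$. Given a noncomputable set $Y$ and a function $g$ with no computable majorant, we can also ensure that $Y\not\le_TB$ and that $g$ has no $B$-computable majorant.

The case $Z=\emptyset$ answers the question in [GMN].

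**Theorem D.** If $\mathsf{CR}^B\not\subseteq\mathsf{MLR}$, then for every $A$,
$$\mathsf{CR}^B\subseteq\mathsf{CR}^A\iff A\le_TB.$$

The case $B=\emptyset$ is due to Nies [N1]. By Theorem C with $Y=Z=A$, the hypothesis cannot be weakened to "$B$ is not of PA degree".

## 2. Preliminaries

Let $\lambda$ be the empty string and $\mu$ the fair-coin measure. For a set $W$ of strings, $[W]$ is the open set it generates, and $W^\omega$ is the set of infinite concatenations of its members.

Martingales are nonnegative and real-valued. Each measurable set $S$ gives a martingale
$$m_S(\sigma)=2^{|\sigma|}\mu(S\cap[\sigma]).$$
A $B$-computable martingale is *exact* if it is a $B$-computable function into $\mathbb Q$. We use the following standard facts [N2, Chapter 7].

- For each $B$-computable martingale $d$ and each $\varepsilon>0$, there is an exact $B$-computable martingale $d'$ with $d<d'<d+\varepsilon$.
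- If $X\notin\mathsf{CR}^B$, some $B$-computable martingale tends to infinity along $X$.
- The reals along which $d$ reaches $1$ have measure at most $d(\lambda)$.

A martingale $d$ *covers* an open set $U$ if $d(\lambda)<1$ and $d(\sigma)\ge1$ whenever $[\sigma]\subseteq U$. Call $U$ *$B$-coverable* if a $B$-computable martingale covers it. This martingale can always be taken exact and positive.

The next three lemmas are essentially from [BM].

**Lemma 1.** Let $d$ be a $B$-computable martingale and let $r>d(\lambda)$ be rational. If $d$ reaches $r$ along every member of an open set $U$, then $U$ is $B$-coverable.

*Proof.* Rescale so that $r=1$. Increase $d$ slightly to make it exact, keeping $d(\lambda)<1$. Stop betting as soon as the capital is at least $1$. If $[\sigma]\subseteq U$, compactness shows that the stopped martingale is at least $1$ on all sufficiently long extensions of $\sigma$. By averaging, it is at least $1$ at $\sigma$. ∎

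**Lemma 2.**

(a) Let $d$ be a positive exact $B$-computable martingale with $d(\lambda)<1$. Let $W_d$ be the set of minimal strings at which $d\ge1$. Then $W_d^\omega\cap\mathsf{CR}^B=\emptyset$.

(b) If a $B$-coverable open set contains $2^\omega\setminus\mathsf{MLR}^C$, then $\mathsf{CR}^B\subseteq\mathsf{MLR}^C$.

*Proof.* (a) Bet in the same proportions as $d$, restarting after each block from $W_d$. Each block multiplies the capital by at least $1/d(\lambda)>1$.

(b) Let $d$ be a positive exact cover. If $X\notin\mathsf{MLR}^C$, then no tail of $X$ is in $\mathsf{MLR}^C$, so every tail has a prefix in $W_d$. Hence $X\in W_d^\omega$, and (a) applies. ∎

**Lemma 3.** Let $W$ be any prefix-free set of nonempty strings.

(a) If $W^\omega\cap\mathsf{CR}^B=\emptyset$, then $[W]$ is $B$-coverable.

(b) If $W^\omega\cap\mathsf{MLR}^B=\emptyset$, then $[W]$ is contained in a $B$-c.e. open set $V$ with $\mu(V)<1$.

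(c) If $W^\omega\cap\mathsf{SR}^B=\emptyset$, there is such a $V$ with $\mu(V)$ computable from $B$.

*Proof.* This is the main lemma of [BM, Section 3], with the closure properties verified there, relativized to $B$. We recall the proof of (a).

Suppose $[W]$ is not $B$-coverable, and list the $B$-computable martingales as $d_0,d_1,\dots$. Start with $D_0=0$ and $\sigma_0=\lambda$. Given $D_k(\sigma_k)<1$, choose a rational $\varepsilon_k>0$ such that $D_{k+1}=D_k+\varepsilon_kd_k$ is still below $1$ at $\sigma_k$. By Lemma 1, some $\tau\in W$ satisfies $D_{k+1}(\sigma_k\tau)<1$. Put $\sigma_{k+1}=\sigma_k\tau$.

Then $X=\bigcup_k\sigma_k$ lies in $W^\omega$, and $d_k(\sigma_j)<1/\varepsilon_k$ for all $j>k$. No $d_k$ tends to infinity along $X$, so $X\in\mathsf{CR}^B$. ∎

Call an open set *$A$-small* if it is $A$-c.e. and its measure is $A$-computable and less than $1$. Such a set has an $A$-c.e. prefix-free generating set $W$. Since $\mu[W^n]=(\mu[W])^n$, we have $W^\omega\cap\mathsf{SR}^A=\emptyset$. So if $\mathsf{CR}^B$, $\mathsf{MLR}^B$ or $\mathsf{SR}^B$ is contained in $\mathsf{SR}^A$, the corresponding conclusion of Lemma 3 holds for every $A$-small set.

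We also need a standard normal form for Schnorr tests.

**Lemma 4.** If $X\notin\mathsf{SR}^A$, there is an $A$-computable sequence of clopen sets $Q_n$ such that $\mu(Q_n)\le8^{-n}$ and $X\in Q_n$ for infinitely many $n$.

*Proof.* Take an $A$-Schnorr test $(U_j)$ capturing $X$, with $\mu(U_j)\le16^{-j}$. Computably in $A$, write $U_j$ as an increasing union of clopen sets $U_{j,i}$, where $U_{j,0}=\emptyset$ and $\mu(U_j\setminus U_{j,i})\le16^{-j-i}$. Put
$$Q_n=\bigcup_{j+i=n}(U_{j,i+1}\setminus U_{j,i}).$$
Then $\mu(Q_n)\le(n+1)16^{-n}\le8^{-n}$. For every $j$, the real $X$ lies in some $Q_n$ with $n\ge j$. ∎

## 3. Traces and domination

Parts (a) and (c) of the next proposition are included for completeness and are not claimed as new. The coding by independent events follows [TZ, KNS, BM].

**Proposition 5.** For all $A$ and $B$:

(a) $\mathsf{MLR}^B\subseteq\mathsf{SR}^A$ iff $A$ is c.e. traceable by $B$.

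(b) If $\mathsf{CR}^B\subseteq\mathsf{SR}^A$, every $f\le_TA$ has a trace for which the relation $k\in T_n$ is $B$-computable. If $A$ is also $B$-dominated, then $A$ is computably traceable by $B$.

(c) $\mathsf{SR}^B\subseteq\mathsf{SR}^A$ iff $A$ is computably traceable by $B$.

*Proof.* We first prove the right-to-left directions of (a) and (c). Given $X\notin\mathsf{SR}^A$, take $(Q_n)$ from Lemma 4 and a trace $(T_n)$ for its sequence of codes. Let $H_n$ be the union of the clopen sets that have a code in $T_n$ and measure at most $8^{-n}$. Then $Q_n\subseteq H_n$ and $\mu(H_n)\le4^{-n}$. So $(\bigcup_{n>j}H_n)_j$ is a $B$-Martin-Löf test capturing $X$. If the trace is given by canonical indices, it is a $B$-Schnorr test.

For the remaining claims, fix a computable family of pairwise disjoint finite sets $I_{n,k}$ with $|I_{n,k}|=n+2$ and $\min I_{n,k}\ge k$. Let $E_{n,k}$ be the set of reals equal to $1$ throughout $I_{n,k}$. For $f\le_TA$, the set $U_f=\bigcup_nE_{n,f(n)}$ is $A$-small.

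Suppose $V\supseteq U_f$ is open with $\mu(V)<1$, and put $S_n=\{k:E_{n,k}\subseteq V\}$. Independence gives
$$0<1-\mu(V)\le\prod_n(1-2^{-n-2})^{|S_n|}.$$
Thus $\sum_n2^{-n}|S_n|<\infty$, and $|S_n|\le2^n$ for almost all $n$. Any sequence with $f(n)\in T_n\subseteq S_n$ therefore becomes a trace after finitely many terms are replaced by $\{f(n)\}$.

(a) Take $V$ from Lemma 3(b). By compactness, the sets $S_n$ are uniformly $B$-c.e.

(b) Let $d$ be an exact $B$-computable cover of $U_f$, and let $V$ be the set of reals along which $d$ reaches $1$. Put $k\in T_n$ iff $d(\sigma)\ge1$ for every $\sigma$ of length $1+\max I_{n,k}$ with $[\sigma]\subseteq E_{n,k}$. This relation is $B$-computable, and $f(n)\in T_n\subseteq S_n$. If $b\le_TB$ majorizes $f$, then $B$ computes canonical indices for the sets $T_n\cap[0,b(n)]$.

(c) By (b), it suffices to majorize $f$. Take $V\supseteq U_f$ from Lemma 3(c), and a rational $\delta$ with $0<\delta<1-\mu(V)$. Using $B$, find a clopen $P\subseteq V$ with $\mu(V\setminus P)<\delta2^{-n-2}$. Choose $b(n)$ so that $P$ depends only on the first $b(n)$ bits. For $k\ge b(n)$,
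$$\mu(E_{n,k}\setminus P)=2^{-n-2}(1-\mu(P))>\delta2^{-n-2},$$
so $E_{n,k}\not\subseteq V$. Hence $f(n)<b(n)$. ∎

Parts (b) and (c) give the following.

**Corollary 6.** The equivalences $(*)$ fail for $(A,B)$ exactly when $\mathsf{CR}^B\subseteq\mathsf{SR}^A$ and $A$ is not $B$-dominated.

The next proposition is the positive half of Theorem A. The idea is that the failures of $B$ to cover a universal test supply time bounds. Related dichotomies for single martingales, due to Miller, Ng and Rupprecht, are reported in [GMN].

**Proposition 7.** Let $C\le_TB$ be c.e., with $\mathsf{CR}^B\not\subseteq\mathsf{MLR}^C$. If $\mathsf{CR}^B\subseteq\mathsf{SR}^A$, then $A$ is $B$-dominated.

*Proof.* Fix a universal oracle test. It consists of uniformly $Y$-c.e. sets of strings $S_n^Y$ such that, for every $Y$,
$$\mu[S_n^Y]\le2^{-n-2}\quad\text{and}\quad 2^\omega\setminus\mathsf{MLR}^Y\subseteq[S_n^Y].$$
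Fix a computable enumeration $(C_s)$ of $C$. Let $S_{n,s}$ be the finite part of $S_n^{C_s}$ enumerated in $s$ steps.

Let $g\le_TA$. The set $\bigcup_n[S_{n,g(n)}]$ is $A$-small, because its $n$th term is an $A$-computable clopen set of measure at most $2^{-n-2}$. Let $d$ be an exact $B$-computable cover of it.

For every $n$, some $\sigma\in S_n^C$ has $d(\sigma)<1$. Otherwise Lemmas 1 and 2(b) would give $\mathsf{CR}^B\subseteq\mathsf{MLR}^C$.

Since $C\le_TB$, the oracle $B$ can find such a $\sigma$ together with the computation enumerating it. It can then find a stage $t(n)$, exceeding the running time of this computation, at which $C_{t(n)}$ agrees with $C$ below the use. Thus $\sigma\in S_{n,s}$ for all $s\ge t(n)$. But $d\ge1$ on $S_{n,g(n)}$, so $g(n)<t(n)$. ∎

## 4. Counterexamples and the proof of Theorem A

Bickford and Mills showed that $\emptyset'$ is Turing equivalent to the join of two superlow c.e. sets. Superlow c.e. sets are c.e. traceable. See [N2, Chapters 6 and 8] for both facts. Relativized to $C$, they give:

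> There are sets $A_0,A_1$, c.e. in $C$, such that $C'\le_TC\oplus A_0\oplus A_1$ and each $C\oplus A_i$ is c.e. traceable by $C$.

**Proposition 8.** Suppose $C\le_TB$, $C'\not\le_TB$ and $\mathsf{CR}^B\subseteq\mathsf{MLR}^C$. Then $(*)$ fails for some $A$.

*Proof.* Take $A_0,A_1$ as above. Choose $i$ with $A_i\not\le_TB$, and let $A=C\oplus A_i$. By Proposition 5(a),
$$\mathsf{CR}^B\subseteq\mathsf{MLR}^C\subseteq\mathsf{SR}^A.$$
The settling-time function of a $C$-computable enumeration of $A_i$ is $A$-computable. A $B$-computable majorant of it would give $A_i\le_TB$. So $A$ is not $B$-dominated, and Corollary 6 applies. ∎

Above $\emptyset''$ we use a different construction. We make $A$ escape $\varphi_e^B$ by giving it a very large value if a certain computation halts. The covering martingale must prepare for this without knowing whether the computation will halt. It does so by following a convergent subsequence of the possible responses. A similar change of behaviour between $\emptyset'$ and $\emptyset''$ occurs for escaping functions and genericity [AGM].

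**Proposition 9.** If $B\ge_T\emptyset''$, then $(*)$ fails for some $A$.

*Proof.* We build a function $A\in\omega^\omega$, identified with its graph. Let $(\Phi_e)$ list the Turing functionals on $\omega^\omega$ whose value at $k$, when defined, is a clopen set of measure at most $8^{-k}$.

Say that $e$ is *dense above* $\alpha\in\omega^{<\omega}$ if
$$\forall k\ \forall\beta\succeq\alpha\ \exists\gamma\succeq\beta\quad\Phi_e^\gamma(k)\downarrow.$$
This property is decidable by $\emptyset''$ and is inherited by extensions of $\alpha$.

**States.** A *state* is a triple $(\alpha,E,n)$, where $E$ is a set of at most $n$ indices, all dense above $\alpha$.

Given a state and $t>n$, search for a string $\beta_t\succeq\alpha^\frown t$ such that $\Phi_e^{\beta_t}(k)\downarrow$ for all $e\in E$ and $n\le k<t$. Density ensures that the search ends. Put
$$M_t=\sum_{e\in E}\ \sum_{n\le k<t}m_{\Phi_e^{\beta_t}(k)}.$$
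These are exact computable martingales, uniformly in $t$ and the state, and
$$M_t(\lambda)\le n\cdot\tfrac87\cdot8^{-n}\le4^{-n}.$$

Using $\emptyset''$, choose infinite computable sets $L_0\supseteq L_1\supseteq\cdots$ of integers above $n$ such that, for each $|\sigma|\le j$, the values $M_t(\sigma)$ with $t\in L_j$ differ by at most $2^{-j}$. This is possible because $M_t(\sigma)\le2^{|\sigma|}$: at each step, split the preceding set into finitely many computable pieces and select an infinite one.

Choose $t_0<t_1<\cdots$ with $t_j\in L_j$. Then $t_j>j$. The pointwise limit $M_\infty=\lim_jM_{t_j}$ exists and is a martingale. Writing $t_\infty=\infty$, we have
$$|M_{t_s}(\sigma)-M_{t_j}(\sigma)|\le2^{-j}\qquad(|\sigma|\le j\le s\le\infty).\tag{1}$$
The sequence $(t_j)$ is $\emptyset''$-computable, uniformly in the state.

**A tree of states.** We assign states to some binary strings $\nu$. The root receives $(\lambda,\emptyset,0)$. Suppose $\nu$ has length $e$ and state $(\alpha,E,n)$. For $t>n$, define its *$t$-successor* as follows.

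- If $e$ is dense above $\beta_t$, the successor is $(\beta_t,E\cup\{e\},t)$.
- Otherwise, use $\emptyset''$ to find $k$ and $\gamma\succeq\beta_t$ such that no extension of $\gamma$ makes $\Phi_e(k)$ converge. The successor is $(\gamma,E,t)$.

Let $s$ be the maximum of the running time and the output of $\varphi_e^B(|\alpha|)$, with $s=\infty$ if this computation diverges. Give $\nu0$ the $t_0$-successor. If $s<\infty$, give $\nu1$ the $t_s$-successor. If $s=\infty$, then $\nu1$ and its extensions receive no state. In either case put
$$N_\nu=M_{t_0}+M_{t_s}.$$
For strings without a state put $N_\nu=0$.

Third coordinates strictly increase along the tree. So if $\nu$ has third coordinate $n$, then
$$N_\nu(\lambda)\le2\cdot4^{-n}\le2\cdot4^{-|\nu|}.\tag{2}$$

**The martingales $N_\nu$ are uniformly $B$-computable.** Given $\nu$, $\sigma$ and $j\ge|\sigma|$, try to compute the states along $\nu$. Allow $j$ steps for the computation $\varphi_e^B(|\alpha|)$ needed at each digit $1$.

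If one of these computations does not halt in time, then either $\nu$ has no state or its third coordinate exceeds $j$. By (2), the number $0$ is then within $2^{|\sigma|+1}4^{-j}\le2^{1-j}$ of $N_\nu(\sigma)$.

Otherwise we know the state of $\nu$. Run its own computation for $j$ steps. If it halts, we know $s$ and hence $N_\nu(\sigma)$. If it does not, then $s>j$, and by (1) the number $M_{t_0}(\sigma)+M_{t_j}(\sigma)$ is within $2^{-j}$ of $N_\nu(\sigma)$.

This proves the claim. By (2), level $e$ of the tree has total initial capital at most $2^{1-e}$. Hence $N=\sum_\nu N_\nu$ is a $B$-computable martingale.

**The oracle.** Follow the path that passes from $\nu$ to $\nu1$ if $\nu1$ has a state, and to $\nu0$ otherwise. Let $A$ be the union of the first coordinates along this path.

If $\varphi_e^B$ is total, then at level $e$ we have $A(|\alpha|)=t_s>s\ge\varphi_e^B(|\alpha|)$. So $A$ is not $B$-dominated.

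Now let $X\notin\mathsf{SR}^A$. By Lemma 4, there is an $e$ such that $\Phi_e^A$ is total and $X\in\Phi_e^A(k)$ for infinitely many $k$. By totality, $e$ belongs to the second coordinate of every state on the path beyond level $e$. The successive intervals $[n,t)$ used by those states partition a final segment $[k_0,\infty)$ of $\omega$. Therefore
$$N\ge\sum_{k\ge k_0}m_{\Phi_e^A(k)},$$
and $N$ succeeds on $X$. Thus $\mathsf{CR}^B\subseteq\mathsf{SR}^A$, and Corollary 6 applies. ∎

**Proof of Theorem A.** Condition 2 implies condition 3, with $C=\emptyset$ or $C=\emptyset'$. Condition 3 implies condition 1 by Proposition 7 and Corollary 6.

Suppose condition 2 fails. Then $\mathsf{CR}^B\subseteq\mathsf{MLR}$, and there are three cases.

- If $B\not\ge_T\emptyset'$, apply Proposition 8 with $C=\emptyset$.
- If $B\ge_T\emptyset'$ and $B\not\ge_T\emptyset''$, then $\mathsf{CR}^B\subseteq\mathsf{MLR}^{\emptyset'}$. Apply Proposition 8 with $C=\emptyset'$.
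- If $B\ge_T\emptyset''$, apply Proposition 9.

In each case condition 1 fails. ∎

## 5. Proofs of Theorems B and C

For a martingale $u$, put
$$\|u\|=\sup_n\Bigl(2^{-n}\sum_{|\sigma|=n}u(\sigma)^2\Bigr)^{1/2}.$$
The expression under the supremum is nondecreasing in $n$, and $u(\sigma)\le2^{|\sigma|}\|u\|$. By the $L^2$ martingale convergence theorem, $\|u\|<\infty$ iff $u$ has the form
$$m_f(\sigma)=2^{|\sigma|}\int_{[\sigma]}f\,d\mu$$
for a nonnegative $f\in L^2(\mu)$. In that case $\|u\|=\|f\|_2$.

Every martingale majorizing the optimal c.e. supermartingale has PA degree [GMN]. We show that this obstruction disappears for martingales of finite norm. The device of merging two conditions to force divergence also appears in [GMN]. Here we exploit the fact that $L^2$ is separable in norm while its balls are weakly compact.

**Theorem 10.** Let $u_0$ be any martingale with $\|u_0\|<\infty$. Let $Y$ be noncomputable, and let $g$ have no computable majorant. There is a martingale $G:2^{<\omega}\to\mathbb Q$ with $G>u_0$ such that $G$ is not of PA degree, does not compute $Y$, and computes no majorant of $g$.

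*Proof.* A *condition* is a pair $(p,u)$ such that:

- $p$ is a rational-valued martingale on some $2^{\le n}$;
- $u$ is a martingale of finite norm, with no effectivity assumed;
- $p>u$ on the domain of $p$.

A condition $(q,u')$ *extends* $(p,u)$ if $q\supseteq p$ and $u'\ge u$.

We can always increase $n$ by one. Indeed, if $p(\sigma)>u(\sigma)$, there are rationals above $u(\sigma0)$ and $u(\sigma1)$ with average $p(\sigma)$.

We build a sequence of successively extending conditions with $n\to\infty$, starting from one whose second coordinate is $u_0$. Let $G$ be the union of the first coordinates. Then $G>u$ for every condition $(p,u)$ in the sequence.

There are three requirements for each Turing functional $\Phi$. It suffices to show that each can be met by extending an arbitrary condition. Fix $\Phi$ and a condition $(p,u)$, where $p$ has domain $2^{\le n}$ and $u=m_f$.

Choose a rational $\delta>0$ such that
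$$3\cdot2^n\delta<\min_{|\sigma|\le n}\bigl(p(\sigma)-u(\sigma)\bigr).\tag{3}$$
Choose a nonnegative rational-valued function $h$, depending on finitely many bits, with $\|f-h\|_2\le\delta$. Put
$$c=m_h,\qquad w=m_{|f-h|},\qquad K=\{v:v\text{ is a martingale and }\|v\|\le\delta\}.$$
Then $c$ is exact and computable, $w\in K$, and
$$u\le c+w,\qquad c\le u+w.\tag{4}$$
The set $K$ is a closed subset of $\prod_\sigma[0,2^{|\sigma|}\delta]$, so it is compact.

Call a finite rational martingale $q\supseteq p$ *admissible for $v$* if $q>c+v$ on its domain. This is an open condition on $v$. For $x\in\omega$ and finite $F\subseteq\omega$, let $R(x,F)$ be the statement:

> For every $v\in K$, some $q$ admissible for $v$ satisfies $\Phi^q(x)\downarrow\in F$.

Here the computation may query only values in the domain of $q$. We need three facts.

**(i) The relation $R$ is c.e.** By compactness, $R(x,F)$ holds iff there is a finite list of martingales $q$ with $\Phi^q(x)\downarrow\in F$ that contains an admissible one for each $v\in K$. Suppose their domains lie in $2^{\le m}$. The restrictions of members of $K$ to $2^{\le m}$ are exactly the finite martingales satisfying $2^{-m}\sum_{|\sigma|=m}v(\sigma)^2\le\delta^2$. So the covering property of the list is a first-order sentence about the real ordered field with rational parameters. It is decidable by Tarski's theorem.

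**(ii) If $R(x,F)$ holds, some extension ensures $\Phi^G(x)\in F$.** Apply $R(x,F)$ to $v=w$, obtaining $q$. By (4), $(q,u)$ is a condition.

**(iii) For any $v_0,v_1\in K$, some extension ensures that every restriction of $G$ to $2^{\le m}$, $m\ge n$, is admissible for both.** Let $u'=u+w+v_0+v_1$. It has finite norm, and $(p,u')$ is a condition by (3). By (4), $u'\ge c+v_i$ for $i=0,1$.

*Avoiding PA degree and avoiding $Y$.* An oracle has PA degree iff it computes a $\{0,1\}$-valued function that differs from $\varphi_x(x)$ whenever the latter is defined. We require that $\Phi^G$ is not such a function, and that $\Phi^G\ne Y$.

Suppose first that, for some $x$, both $R(x,\{0\})$ and $R(x,\{1\})$ fail. Take witnesses $v_0,v_1$ and apply (iii). Then $\Phi^G(x)$ cannot converge to $0$ or to $1$, which meets both requirements.

Otherwise, (i) gives a computable function $a:\omega\to\{0,1\}$ such that $R(x,\{a(x)\})$ holds for all $x$. For the first requirement, let $x$ be an index of $a$. By (ii), we can ensure $\Phi^G(x)=a(x)=\varphi_x(x)$. For the second, choose $x$ with $a(x)\ne Y(x)$ and apply (ii).

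*Avoiding majorants of $g$.* Suppose that for every $x$ there is a $b$ with $R(x,\{0,\dots,b\})$. By (i), such a $b(x)$ can be found computably. Choose $x$ with $g(x)>b(x)$. By (ii), we can ensure $\Phi^G(x)<g(x)$.

Otherwise, fix an $x$ for which there is no such $b$. By compactness, some $v\in K$ has no admissible $q$ with $\Phi^q(x)\downarrow$. Applying (iii) with $v_0=v_1=v$ ensures that $\Phi^G(x)$ diverges.

Meeting these countably many requirements in turn gives $G$. ∎

**Proof of Theorem C.** Let $(U_n)$ be a universal Martin-Löf test relative to $Z$. Put $f=\sum_n\mathbf 1_{U_{2n}}$, so that $\|f\|_2\le\sum_n2^{-n}=2$. Since the sets $U_n$ are open, $m_f$ tends to infinity along every $X\notin\mathsf{MLR}^Z$.

Apply Theorem 10 to $u_0=m_f$, and let $B$ code the graph of $G$. The $B$-computable martingale $G$ succeeds on every $X\notin\mathsf{MLR}^Z$, and $B$ has the stated avoidance properties. ∎

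**Proof of Theorem B.** A hyperimmune-free $A$ is $B$-dominated for every $B$, so $(*)$ holds by Corollary 6.

Otherwise, take $g\le_TA$ with no computable majorant. Theorem C with $Z=A$ gives a $B$ such that $\mathsf{CR}^B\subseteq\mathsf{MLR}^A\subseteq\mathsf{SR}^A$ and $A$ is not $B$-dominated. So $(*)$ fails. ∎

## 6. Proof of Theorem D

If $A\le_TB$, the inclusion is immediate. Assume that $\mathsf{CR}^B\subseteq\mathsf{CR}^A$ and $\mathsf{CR}^B\not\subseteq\mathsf{MLR}$.

Let $(S_n)$ be uniformly c.e. prefix-free sets generating a universal Martin-Löf test. Computably enumerate, without repetition, all pairs $(n_s,\sigma_s)$ with $\sigma_s\in S_{n_s}$.

For each $s$, computably choose pairwise disjoint sets $I_{s,\alpha}$, indexed by the strings $\alpha$ of length $s$, such that
$$|I_{s,\alpha}|=n_s+2,\qquad\min I_{s,\alpha}\ge\max(s,|\sigma_s|).$$
Let $\ell_s$ be one more than their largest element. Let $E_{s,\alpha}$ be the set of reals in $[\sigma_s]$ that equal $1$ throughout $I_{s,\alpha}$. Define
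$$M=\frac34+\sum_s\Bigl(m_{E_{s,A\upharpoonright s}}-2^{-n_s-2}\,m_{[\sigma_s]}\Bigr).$$

The $s$th summand vanishes on strings of length at most $s$. So $M$ is an $A$-computable function into $\mathbb Q$, it satisfies the martingale identity, and $M(\lambda)=3/4$. Moreover,
$$\sum_s2^{-n_s-2}m_{[\sigma_s]}=\sum_n2^{-n-2}m_{[S_n]}\le\frac12.$$
Hence $M\ge\frac14+\sum_sm_{E_{s,A\upharpoonright s}}$. In particular, $M$ is positive and $[W_M]$ contains every $E_{s,A\upharpoonright s}$.

By Lemma 2(a), $W_M^\omega$ is disjoint from $\mathsf{CR}^A$, and hence from $\mathsf{CR}^B$. By Lemma 3(a), an exact $B$-computable martingale $d$ covers $[W_M]$.

Choose $n$ and a rational $r$ with $d(\lambda)+2^{-n}<r<1$. Consider the $B$-computable set
$$J=\{s:n_s=n\text{ and }d(\sigma_s)<r\}.$$
If $J$ were finite, then $d+\sum_{s\in J}m_{[\sigma_s]}$ would be a $B$-computable martingale with initial value below $r$ and value at least $r$ on every string in $S_n$. Lemmas 1 and 2(b) would give $\mathsf{CR}^B\subseteq\mathsf{MLR}$. So $J$ is infinite.

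For $s\in J$, let $T_s$ be the set of strings $\alpha$ of length $s$ such that $d(\tau)\ge1$ for every $\tau$ of length $\ell_s$ with $[\tau]\subseteq E_{s,\alpha}$. These finite sets are uniformly $B$-computable, and $A\upharpoonright s\in T_s$.

The events $E_{s,\alpha}$ are independent conditional on $[\sigma_s]$. Averaging $d$ over the extensions of $\sigma_s$ of length $\ell_s$ gives
$$r>d(\sigma_s)\ge1-(1-2^{-n-2})^{|T_s|}.$$
Since $n$ and $r<1$ are fixed, there is a $k$ with $|T_s|\le k$ for all $s\in J$.

As $J$ is infinite, the $\Pi^0_1(B)$ class
$$\{X:X\upharpoonright s\in T_s\text{ for all }s\in J\}$$
has at most $k$ members. It contains $A$. Isolated members of a $\Pi^0_1(B)$ class are $B$-computable, so $A\le_TB$. ∎
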